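\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\la}{\lambda_g\lambda_{g-1}}

\begin{document}

\title{\textbf{A Miller--Morita theorem for Witten's $r$-spin class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of Witten's $r$-spin class with $\psi$ classes push forward to
classes on the moduli space of smooth curves. For $r=2$ they span the
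polynomials in the $\kappa$ classes. For $r\ge4$ and large genus they lie far
outside the stable range.

We prove, for every $r$, that these classes are linearly independent in an
explicit range. On $\M_{g,1}$ they satisfy no relation up to the degree of the
$(r+1)$-spin class. Almost all of them remain independent up to degree
$(1-2(r-1)/r^2-o(1))\,g$, and this slope is optimal for Faber's pairing.
\end{abstract}

\section{Introduction}

E.~Miller~\cite{Miller} and S.~Morita~\cite{Morita} proved that no polynomial
relation among Mumford's classes $\kappa_i$ holds in every genus. By Harer's
stability theorem~\cite{Harer,Boldsen}, there is no relation on $\M_g$ in
degrees up to about $g/3$.

In $r$-spin theory the fundamental class is replaced by Witten's class.
A.~Chiodo and D.~Zvonkine~\cite{Chiodo,CZ} showed that twisting it by the Chern
characters of the direct image of the spinor bundle amounts to a differential
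operator in the descendant variables. The twisted theory is thus expressed
through the descendants of Witten's class. One may then ask whether these
descendants satisfy relations of their own.

Stability does not answer this question. The degree of Witten's class is about
$(1-2/r)g$, which is at the edge of the stable range for $r=3$ and beyond it
for $r\ge4$. R.~Pandharipande, A.~Pixton and D.~Zvonkine~\cite{PPZ1,PPZ2} wrote
the class in terms of tautological classes, but in these degrees the
tautological classes satisfy many relations.

Our Theorem~\ref{Thm:main} is an independence theorem for all $r$ and $g$.
Theorem~\ref{Thm:slope} determines, in large genus, the degree at which
intersection numbers against $\la$ cease to detect this independence.

\subsection{Faber's pairing and Witten's class}

\subsubsection{Moduli spaces}
We fix $g\ge2$ and $r\ge2$. Cohomology has complex coefficients, and a class in
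$H^{2d}$ has \emph{degree} $d$. Every morphism forgetting marked points is
denoted by $\pi$. On $\Mbar_{g,n}$ we use the classes $\psi_1,\dots,\psi_n$,
the classes $\kappa_i=\pi_*\psi_{n+1}^{i+1}$, and the Chern classes $\lambda_i$
of the Hodge bundle. We write $(x)_k=x(x+1)\cdots(x+k-1)$.

\subsubsection{Faber's pairing}
The product $\la$ pulls back to zero on every boundary stratum whose graph has
no vertex of genus $g$~\cite{Faber}. Let $\nu\in\{0,1\}$, let $\alpha$ be a
class of degree $d$ on $\Mbar_{g,\nu}$, and put
$$
\bar d=g-2+\nu-d .
$$
A \emph{test class} is a polynomial $t$ of degree $\bar d$ in the $\kappa_i$
and, if $\nu=1$, in $\psi_1$. Set
$$
\langle\alpha,t\rangle=\int_{\Mbar_{g,\nu}}\la\,\alpha\,t .
$$
We call classes of degree $d$ \emph{numerically independent} if the linear
forms $\langle\alpha,\cdot\rangle$ are linearly independent.

A class vanishing on $\M_{g,\nu}$ is a pushforward from the normalized
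boundary~\cite[8.2.8]{Deligne}, so its linear form is zero. Numerically
independent classes are therefore linearly independent in the cohomology of the
\emph{open} moduli space $\M_{g,\nu}$.

\subsubsection{Witten's class}
Let $a_1,\dots,a_n\in\{0,\dots,r-2\}$. We call these integers \emph{labels};
the indices of~\cite{CZ} are $m_i=a_i+1$. Let $W_{g,n}(a_1,\dots,a_n)$ be
$r^{1-g}$ times the pushforward to $\Mbar_{g,n}$ of Witten's top Chern
class~\cite{PV,ChiodoK}. Its degree is
$$
D^r_g(a_1,\dots,a_n)=\frac{(r-2)(g-1)+\sum a_i}{r},
$$
and it is zero if this number is not an integer. The classes $W_{g,n}$ form a
cohomological field theory with unit. In particular,
\begin{equation}\label{Eq:unit}
W_{g,n+1}(a_1,\dots,a_n,0)=\pi^*W_{g,n}(a_1,\dots,a_n).
\end{equation}

\subsubsection{Descendant classes}
Choose a set $A$ of labels containing $0$. The main case is that of all labels.
Let $\Jcal$ be the set of integers $j\ge0$ whose residue modulo $r$ lies in
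$A$. Each $j\in\Jcal$ is uniquely of the form
$$
j=r(k_j-1)+a_j,\qquad k_j\ge1,\quad a_j\in A .
$$
By a \emph{partition} we mean a sequence $J=(j_1\le\dots\le j_\ell)$ of
positive elements of $\Jcal$. It has length $\ell(J)=\ell$ and weight
$|J|=\sum j_s$.

If $\nu=1$, fix a label $b$ for the marked point of $\Mbar_{g,1}$. If $\nu=0$,
put $b=0$.

\begin{defn}
The \emph{descendant class} of $J$ on $\Mbar_{g,\nu}$ is
$$
K_J=\pi_*\Bigl(W_{g,\nu+\ell}(b,a_{j_1},\dots,a_{j_\ell})
\prod_{s=1}^{\ell}\psi_{\nu+s}^{k_{j_s}}\Bigr),
$$
where the entry $b$ is omitted if $\nu=0$. Its degree is
$d=D^r_g(b)+|J|/r$.
\end{defn}

For $r=2$ we have $W=1$, and the $K_J$ are the usual multi-index $\kappa$
classes.

\subsection{The main result}

For $j\in\Jcal$, let $c(j)$ be the number of elements of $\Jcal$ smaller than
$j$. If $A$ contains all labels, then $c(j)=j-\lfloor j/r\rfloor$. Define the
\emph{cost} of a partition by $c(\emptyset)=0$ and
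$$
c(J)=\bigl(c(j_1)+\dots+c(j_{\ell-1})\bigr)+c(j_{\ell-1}),
$$
where $j_0$ stands for the smallest positive element of $\Jcal$. Thus the
largest part is charged only as much as the part before it, and
$c(J)\le\sum c(j_s)\le|J|$.

\begin{thm}\label{Thm:main}
Fix a degree $d$.
\begin{enumerate}
\item[\rm(a)] On $\Mbar_g$, the classes $K_J$ of degree $d$ with
$c(J)+\ell(J)\le g-2-d$ are numerically independent.
\item[\rm(b)] On $\Mbar_{g,1}$, the classes $K_J$ of degree $d$ with
$c(J)\le g-1-d$ are numerically independent.
\end{enumerate}
They are therefore linearly independent in the cohomology, and in the rational
Chow ring, of $\M_g$ and of $\M_{g,1}$ respectively.
\end{thm}

\begin{cor}\label{Cor:main}
\begin{enumerate}
\item[\rm(a)] On $\M_{g,1}$ the classes $K_J$ satisfy no linear relation in
degrees
$$
d\le D^{r+1}_g(b)=\frac{(r-1)(g-1)+b}{r+1}.
$$
\item[\rm(b)] Suppose that $D=D^r_g(b)$ is an integer. For every nonzero
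homogeneous polynomial $P$ in the $\kappa_i$ of degree at most $(g-1-D)/2$, the
class $P\cdot W_{g,1}(b)$ is nonzero on $\M_{g,1}$.
\item[\rm(c)] If $r$ divides $2g-2$, then $W_{g,0}$ is nonzero on $\M_g$.
\end{enumerate}
\end{cor}

For $r=2$, part (b) says that the $\kappa$ classes of $\M_{g,1}$ are
algebraically independent up to degree $(g-1)/2$.

Now let $A$ contain all labels. Let $P_{g,d}$ be the number of classes $K_J$ of
degree $d$, and let $R_{g,d}$ be the dimension of the space spanned by their
linear forms $\langle K_J,\cdot\rangle$. Put
$$
\delta_r=1-\frac{2(r-1)}{r^2},
\qquad\text{so that}\qquad
\delta_2=\frac12,\quad\delta_3=\frac59,\quad\delta_4=\frac58,\quad
\delta_5=\frac{17}{25}.
$$

\begin{thm}\label{Thm:slope}
Fix $r$, $\nu$ and $b$. Let $g\to\infty$ and $d/g\to\delta$, where
$1-2/r<\delta<1$.
\begin{enumerate}
\item[\rm(a)] If $\delta<\delta_r$, then $R_{g,d}/P_{g,d}\to1$. In particular,
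the span of the $K_J$ in $H^{2d}(\M_{g,\nu})$ has dimension asymptotic to
$P_{g,d}$.
\item[\rm(b)] If $\delta\ge\delta_r$, then
$\log R_{g,d}\sim\pi\sqrt{2(1-\delta)g/3}$. This is also the growth rate of the
space of all test classes. If $\delta>\delta_r$, then $R_{g,d}/P_{g,d}\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
These results fall short of a description of all relations among the $K_J$. For
$r=2$ such a description is the subject of the Faber--Zagier conjecture, which
we do not settle. Moreover, Faber's pairing is not always perfect, by
A.~Pixton's example in genus $25$~\cite{Pixton}. So $\delta_r$ is shown to be
optimal for the pairing only. In cohomology, Theorem~\ref{Thm:slope}(b) is a
lower bound.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{Sec:overview} states the two results on which we rely: Faber's
formula and the Givental--Teleman formula for Witten's class. In
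Section~\ref{Sec:residue} we combine them into a sum of residues on a plane
curve, and evaluate it. In Section~\ref{Sec:operator} we turn multiplication by
the $\kappa$ classes into an interpolation problem in one variable. The
theorems are proved in Section~\ref{Sec:proof}. The general strategy of making
a pairing matrix triangular is familiar; compare R.~Pandharipande's treatment
of the $\kappa$ ring in compact type~\cite{Pandharipande}.

\section{Two known formulas: an overview}\label{Sec:overview}

\subsection{Faber's formula}
Call exponents $k_1,\dots,k_n\ge0$ \emph{admissible} if at most one of them is
zero. If $n\ge1$ and the exponents are admissible with sum $g-2+n$, then
\begin{equation}\label{Eq:Faber}
\int_{\Mbar_{g,n}}\la\prod_{l=1}^n\psi_l^{k_l}
=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot
\frac{(2g-3+n)!}{\prod_l(2k_l-1)!!},
\end{equation}
where $B_{2g}$ is a Bernoulli number and $(-1)!!=1$. For positive exponents
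this was conjectured in~\cite{Faber} and proved in~\cite{GP,Givental}; see
also~\cite{LX}. The case of one zero exponent follows from the string equation
by induction on $n$, because the numbers $2k_l-1$ attached to the other points
add up to $2g-3+n$.

\subsection{The Givental--Teleman formula}
The genus zero part of $W$ is the Frobenius manifold of the singularity
$A_{r-1}$~\cite{JKV}. Choose a point of this manifold, that is, a polynomial
$$
F(w)=\frac{w^r}{r}+(\text{terms of degree}\le r-2),
$$
with nondegenerate critical points $w_1,\dots,w_{r-1}$ and distinct critical
values. At this point the flat vector fields are monic polynomials
$\varphi_a(w)$ of degree $a$, for $0\le a\le r-2$. Put $\Delta_i=F''(w_i)$ and
choose square roots of these numbers. Let
$$
I^i_a(z)\;\sim\;\frac1{\sqrt{2\pi z}}\int e^{-(F(w)-F(w_i))/z}\varphi_a(w)\,dw
$$
be the formal stationary phase expansion at $w_i$, oriented so that
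$I^i_0(0)=\Delta_i^{-1/2}$. Set
$T^i(z)=z\bigl(1-\Delta_i^{1/2}I^i_0(z)\bigr)$.

The series $I_a^i$ are the entries of the inverse
$R$-matrix~\cite{GiventalA}. Teleman's classification~\cite{Teleman}, applied
to the shifted Witten class as in~\cite{PPZ1}, gives the following statement.

\begin{thm}\label{Thm:GT}
Up to a nonzero constant depending only on $r$, $g$ and the labels,
$W_{g,n}(a_1,\dots,a_n)$ is the component of degree $D^r_g(a_1,\dots,a_n)$ of
$$
\sum_{i=1}^{r-1}\Delta_i^{g-1+n/2}\sum_{m\ge0}\frac1{m!}\,
\pi_*\Bigl(\prod_{l=1}^nI^i_{a_l}(\psi_l)\prod_{s=1}^mT^i(\psi_{n+s})\Bigr)
+\partial ,
$$
where $\partial$ is a sum of pushforwards from boundary strata.
\end{thm}

The constant absorbs the conventions on the sign of $z$ and on the scaling of
flat coordinates. Its value will not matter.

\begin{rem}\label{Rem:tails}
A monomial $\prod\psi_l^{k_l}$ with admissible exponents vanishes on every
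stratum that has a genus zero vertex incident to exactly one edge. Indeed, if
this vertex carries $s$ markings, its moduli space has dimension $s-2$, while
the monomial has degree at least $s-1$ on it.
\end{rem}

\section{Applying the residue theorem}\label{Sec:residue}

\subsection{The intersection numbers}

\begin{pro}\label{Pro:socle}
Suppose that $D=D^r_g(a_1,\dots,a_n)$ is an integer. For all admissible
exponents with $D+\sum k_l=g-2+n$, we have
$$
\int_{\Mbar_{g,n}}\la\,W_{g,n}(a_1,\dots,a_n)\prod_l\psi_l^{k_l}
=\gamma\cdot(2g-3+n)!\prod_{l=1}^n
\frac{\Gamma\bigl(1+\frac1r\bigr)}{\Gamma\bigl(k_l+\frac{a_l+1}r\bigr)} .
$$
Here $\gamma$ is nonzero and depends only on $r$, $g$ and the multiset of
nonzero labels.
\end{pro}

The nonvanishing comes from the next lemma. The sum in it is a nonzero multiple
of an $\mathfrak{sl}_2$ Verlinde number of level $r-2$. A link between Witten's
class and this Verlinde algebra was found in~\cite{PPZ2}.

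\begin{lem}\label{Lem:Verlinde}
If $D=D^r_g(a_1,\dots,a_n)$ is an integer, then
$$
S=\sum_{\zeta^r=1,\ \zeta\ne1}
\frac{\prod_l(1-\zeta^{a_l+1})}{(1-\zeta)^{2g-2+n}}\ne0 .
$$
\end{lem}

\begin{proof}
Write $\zeta=e^{2i\theta}$ with $\theta=\pi m/r$ and $1\le m\le r-1$. On this
set of angles, the functions $\chi_a=\sin((a+1)\theta)/\sin\theta$, for
$0\le a\le r-2$, form a basis. They satisfy
$$
\tau(\chi_a\chi_{a'})=\delta_{aa'},\qquad\text{where}\quad
\tau(f)=\frac2r\sum_\theta f(\theta)\sin^2\theta .
$$
The product $\chi_a\chi_{a'}$ is the sum of the $\chi_c$ with
$c\equiv a+a'\pmod2$ and $|a-a'|\le c\le\min(a+a',\,2r-4-a-a')$. Moreover,
$$
\chi_{r-2}=(-1)^{m-1},\qquad H:=\sum_a\chi_a^2=\frac r{2\sin^2\theta}.
$$

Let $\varepsilon\in\{0,1\}$ have the parity of $D-g+1$, and put
$X=\chi_{r-2}^\varepsilon\prod_l\chi_{a_l}$. Since $\sum a_l+2-2g=r(D-g+1)$, we
get
$$
S=(-4)^{1-g}\sum_\theta(-1)^{m\varepsilon}(\sin\theta)^{2-2g}\prod_l\chi_{a_l}
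=\pm(2r)^{1-g}\,\tau(H^gX).
$$
The integer $\varepsilon(r-2)+\sum a_l$ is even. So $X$ is a combination, with
nonnegative coefficients, of the $\chi_c$ with $c$ even. It is nonzero, being
positive at $\theta=\pi/r$. Every $\chi_c$ with $c$ even, including $\chi_0$,
occurs in $\chi_{c/2}^2$. It therefore has a positive coefficient in $H$ and in
$H^g$. Hence $\tau(H^gX)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pro:socle}}
Assume first that $n\ge1$, and insert Theorem~\ref{Thm:GT} in the integral. A
boundary stratum either has no vertex of genus $g$, or has a genus zero vertex
incident to exactly one edge. In the first case $\la$ vanishes on it, and in
the second Remark~\ref{Rem:tails} applies. So $\partial$ does not contribute.
Since $T^i(z)$ is divisible by $z$, we may also move the classes $\psi_l^{k_l}$
inside $\pi_*$.

\paragraph{Step 1: Faber's formula as a residue.}
Define a linear map on power series by
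$\Bcal(z^k)=x^{k-1/2}/\Gamma(k+\frac12)$, and put
$y_0=\Bcal(z)=2\sqrt{x/\pi}$. Let $f_1,\dots,f_n$ be power series, all but at
most one of them divisible by $z$. Since
$(2k-1)!!=2^k\,\Gamma(k+\frac12)/\sqrt\pi$, formula~\eqref{Eq:Faber} becomes
$$
\int_{\Mbar_{g,n}}\la\prod_lf_l(\psi_l)
=C_g\,(2g-3+n)!\,\Res_{x=0}\frac{\prod_l\Bcal f_l}{y_0^{\,2g-2+n}}\,dx ,
$$
where $C_g\ne0$ depends only on $g$. Add $m$ points carrying $T^i$, and use
$$
\sum_{m\ge0}\frac{(2g-3+n+m)!}{m!}\,u^m=\frac{(2g-3+n)!}{(1-u)^{2g-2+n}}
$$
with $u=\Bcal T^i/y_0$. The effect is to replace $y_0$ by
$y_0-\Bcal T^i=\Delta_i^{1/2}\Bcal(zI^i_0)$. The powers of $\Delta_i$ cancel.
Up to a nonzero factor independent of the exponents, our integral therefore
equals
\begin{equation}\label{Eq:local}
\sum_{i=1}^{r-1}\Res_{x=0}
\frac{\prod_l\Bcal(z^{k_l}I^i_{a_l})}{\Bcal(zI^i_0)^{2g-2+n}}\,dx .
\end{equation}

\paragraph{Step 2: a form on a plane curve.}
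Put $G_{a,0}=\varphi_a/F'$, and let $G_{a,k+1}$ be a primitive of $G_{a,k}F'$.
For $k\ge1$ these are polynomials, and we may take $G_{0,1}=w$. For all
$k\ge0$, as $w\to\infty$,
\begin{equation}\label{Eq:leading}
G_{a,k}(w)\sim\frac{w^{a+1+r(k-1)}}{r^k\bigl(\frac{a+1}r\bigr)_k}.
\end{equation}
Let $w_\pm=w_i\pm\sqrt{2x/\Delta_i}+\cdots$ be the two roots of
$F(w)=F(w_i)+x$ near $w_i$. Then
$$
\sqrt{2\pi}\;\Bcal(z^kI^i_a)=G_{a,k}(w_+)-G_{a,k}(w_-).
$$
For $k=0$, this follows by taking $x$ as the variable of integration in
$I^i_a$, since $z^{-1/2}\int_0^\infty e^{-x/z}\Bcal(z^k)\,dx=z^k$. The other
cases follow because $\Bcal(zf)=\int_0^x\Bcal f$.

Let $\Sigma$ be the normalization of the projective closure of the curve
$$
\frac{F(w)-F(w')}{w-w'}=0 ,
$$
and consider on $\Sigma$ the meromorphic form
$$
\omega=\frac{\prod_l\bigl(G_{a_l,k_l}(w)-G_{a_l,k_l}(w')\bigr)}
{(w-w')^{2g-2+n}}\;dF(w).
$$
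At most one $k_l$ is zero, and on $\Sigma$ we have
$$
\bigl(G_{a,0}(w)-G_{a,0}(w')\bigr)\,dF(w)=\varphi_a(w)\,dw-\varphi_a(w')\,dw' .
$$
Hence all finite poles of $\omega$ lie on the diagonal $w=w'$. The curve meets
the diagonal at the points $(w_i,w_i)$. It is smooth there, with local
coordinate $\sqrt x$. So the sum of the finite residues of $\omega$ is
$2(2\pi)^{1-g}$ times~\eqref{Eq:local}.

\paragraph{Step 3: the residues at infinity.}
The curve has $r-1$ smooth points at infinity. At each of them $w'\sim\zeta w$,
where $\zeta^r=1$ and $\zeta\ne1$. The condition $D+\sum k_l=g-2+n$ is
equivalent to
$$
\sum_l\bigl(a_l+1+r(k_l-1)\bigr)+r-(2g-2+n)=0 .
$$
By~\eqref{Eq:leading}, the form $\omega$ has at most simple poles at these
points, and the sum of its residues there is
$$
-\frac{S}{r^{\sum k_l}\prod_l\bigl(\frac{a_l+1}r\bigr)_{k_l}} .
$$
The residue theorem and Lemma~\ref{Lem:Verlinde} now give the stated formula,
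with a nonzero constant $\gamma$ depending on $r$, $g$ and the labels.

\paragraph{Step 4: the labels equal to zero.}
Append a point with label $0$ and exponent $1$. By~\eqref{Eq:unit} and the
dilaton equation, the integral is multiplied by $2g-2+n$. So is the expression
multiplying $\gamma$. Hence $\gamma$ is unchanged. The same observation deduces
the case $n=0$ from the case $n=1$. \qed

\section{The differential operator and interpolation}\label{Sec:operator}

\subsection{The generating series}
Introduce a variable $z_j$ of weight $j$ for each positive $j\in\Jcal$, and put
$z_0=1$. Write $z^J=\prod z_{j_s}$, and write $[f]_e$ for the part of weight
$e$ of a series $f$.

Let $\gamma_J$ be the constant of Proposition~\ref{Pro:socle} for the labels
occurring in $K_J$. If the proposition does not apply to these labels, put
$\gamma_J=1$. In both cases $\gamma_J$ depends only on the nonzero labels.
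Set
$$
\widehat K_J=\frac{(-1)^{\ell(J)}}{\gamma_J\,|\Aut J|}\,K_J,
\qquad
\widehat K(z)=\sum_J\widehat K_J\,z^J .
$$

The next lemma expresses the $\kappa$ classes as changes of the descendant
variables. This device is standard; see~\cite{MZ}, and compare the computation
of the operators $L_d$ in~\cite{CZ}.

\begin{lem}\label{Lem:kappa}
For $i\ge1$ we have
$$
\kappa_i\,\widehat K=-\sum_{j\in\Jcal}z_j\,
\frac{\partial\widehat K}{\partial z_{j+ri}} .
$$
\end{lem}

\begin{proof}
On $\Mbar_{g,\nu+\ell}$, the class $\pi^*\kappa_i$ differs from
$\kappa_i-\sum_s\psi_{\nu+s}^i$ by classes supported on curves with a rational
tail. By Remark~\ref{Rem:tails}, these are annihilated by the $\psi$ classes in
the definition of $K_J$. Write the remaining $\kappa_i$ as the pushforward of
$\psi^{i+1}$ from one more point, and use~\eqref{Eq:unit}. This gives
$$
\kappa_iK_J=K_{J\cup\{ri\}}-\sum_{s=1}^\ell
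K_{(J\setminus\{j_s\})\cup\{j_s+ri\}} .
$$
All the partitions in this equation have the same nonzero labels, hence the
same constant $\gamma_J$. Summing over $J$ proves the lemma.
\end{proof}

\subsection{The linear forms given by test classes}
Fix $d$, and let $e=r(d-D^r_g(b))\ge0$ be the weight of the partitions of
degree $d$. To a test class $t$ attach the polynomial
$$
\sum_{|J|=e}\langle\widehat K_J,t\rangle\,z^J .
$$
Let $\mathcal T$ be the vector space of all polynomials obtained in this way.
Put
$$
N=2-2g-\nu,\qquad\beta_j=\frac{j+1}r,\qquad
h_j=\frac{\Gamma(\beta_0+1)}{\Gamma(\beta_j+1)},\qquad
Y=\sum_{j\in\Jcal}h_jz_j .
$$
For $i\ge0$, put
$$
f_i(\beta)=\frac{(\beta_0+1)_i}{(\beta+1)_i},\qquad
\rho_i=\frac1Y\sum_{j\in\Jcal}f_i(\beta_j)\,h_jz_j .
$$
The series $Y$ and $\rho_i$ have constant term $1$, and $\rho_0=1$. We say that
a monomial $\rho_{i_1}\cdots\rho_{i_m}$ has \emph{order} $i_1+\dots+i_m$.

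\begin{pro}\label{Pro:tests}
The polynomial $[Y^N\rho_{i_1}\cdots\rho_{i_m}]_e$ belongs to $\mathcal T$ if
$\nu=0$ and the order equals $\bar d$, or if $\nu=1$ and the order is at most
$\bar d$.
\end{pro}

\begin{proof}
We may assume that all the $i_s$ are positive. Put $k=\bar d-\sum i_s$ and
$e'=e+r\sum i_s$. If $\nu=0$, then $k=0$, and $\psi_1^k$ below means $1$.

Since $k_j+(a_j+1)/r=\beta_j+1$, Proposition~\ref{Pro:socle} gives
$$
\int_{\Mbar_{g,\nu}}\la\,\psi_1^k\,\widehat K(z)
=C'\sum_{|J|=e'}\frac{(-1)^{\ell(J)}(2g-3+\nu+\ell(J))!}{|\Aut J|}
\prod_sh_{j_s}z_{j_s}
=C\,[Y^N]_{e'},
$$
where $C$ and $C'$ are nonzero constants.

Introduce variables $u_i$ of weight $ri$, for $i\ge1$. Define $s_i$ and
$\Theta$ by
$$
\sum_{i\ge1}s_iv^i=\log\Bigl(1+\sum_{i\ge1}u_iv^i\Bigr),\qquad
\Theta(u)=\exp\Bigl(-\sum_{i\ge1}s_i\kappa_i\Bigr).
$$
The vector fields in Lemma~\ref{Lem:kappa} commute. Integrating them shows that
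multiplication of $\widehat K(z)$ by $\Theta(u)$ is the substitution
$z_j\mapsto z_j+\sum_{i\ge1}u_iz_{j-ri}$, where variables with a negative index
are zero. We have $h_{j+ri}=h_{ri}f_i(\beta_j)h_j$. The substitution therefore
sends $Y$ to $Y\cdot(1+\sum u_ih_{ri}\rho_i)$, and
$$
\int_{\Mbar_{g,\nu}}\la\,\psi_1^k\,\Theta(u)\,\widehat K(z)
=C\,\Bigl[Y^N\Bigl(1+\sum_{i\ge1}u_ih_{ri}\rho_i\Bigr)^N\Bigr]_{e'} .
$$
Apply $\partial_{u_{i_1}}\cdots\partial_{u_{i_m}}$ and set $u=0$. On the left
we obtain the pairing with a test class. On the right we obtain
$[Y^N\rho_{i_1}\cdots\rho_{i_m}]_e$ times
$$
C\,N(N-1)\cdots(N-m+1)\prod_sh_{ri_s}.
$$
This factor is nonzero because $N<0$.
\end{proof}

\subsection{Interpolation}

\begin{lem}\label{Lem:interpolation}
Let $j\in\Jcal$ be positive. There is a series $E_j$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] Its constant term is zero, and its linear part is
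$L_j=\sum_{j'\ge j}p_{jj'}z_{j'}$ with all $p_{jj'}>0$.
\item[\rm(ii)] It is a linear combination of monomials in the $\rho_i$. These
have order at most $c(j)$ if $\nu=1$, and order exactly $c(j)+1$ if $\nu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For every $m$, the functions $f_0,\dots,f_m$ form a basis of the space of
fractions $P(\beta)/(\beta+1)_m$ with $\deg P\le m$. If $f=\sum b_if_i$, then
$$
\sum_ib_i\rho_i=\frac1Y\sum_{j'\in\Jcal}f(\beta_{j'})\,h_{j'}z_{j'} .
$$
This series has property (i) whenever $f(\beta_{j'})$ is zero for $j'<j$ and
positive for $j'\ge j$. Put $c=c(j)$ and
$$
Q(\beta)=\prod_{j'\in\Jcal,\ j'<j}(\beta-\beta_{j'}),
$$
a polynomial of degree $c$.

For $\nu=1$, take $f=Q(\beta)/(\beta+1)_c$ and $E_j=\sum_{i=0}^cb_i\rho_i$.

For $\nu=0$, take
$$
f=\frac{(\beta-\beta_0+1)\,Q(\beta)}{(\beta+1)_{c+1}},\qquad
E_j=\sum_{i=0}^{c+1}b_i\,\rho_i\,\rho_1^{\,c+1-i}.
$$
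We have $f_i(\beta_0)=1$ and $f_i(\beta_0-1)=1+i/\beta_0$. Since $f$ vanishes
at both points, $\sum b_i=\sum ib_i=0$. Consequently $\sum(c+1-i)b_i=0$, and
$E_j$ has the same constant and linear terms as $\sum b_i\rho_i$. So it
satisfies (i).
\end{proof}

\section{Independence of the descendant classes}\label{Sec:proof}

\subsection{Proof of Theorem~\ref{Thm:main}}
Order the partitions of weight $e$ first by length, and then lexicographically
as nondecreasing sequences. Let $J=(j_1\le\dots\le j_\ell)$ satisfy the
inequality of the theorem. Put
$$
E_J=(E_{j_1}\cdots E_{j_{\ell-1}})\cdot E_{j_{\ell-1}},\qquad E_\emptyset=1,
$$
and
$$
T_J=
\begin{cases}
\bigl[Y^N\rho_1^{\,\bar d-c(J)-\ell}E_J\bigr]_e&\text{if }\nu=0,\\[2pt]
\bigl[Y^NE_J\bigr]_e&\text{if }\nu=1.
\end{cases}
$$
By Lemma~\ref{Lem:interpolation}(ii) and Proposition~\ref{Pro:tests}, we have
$T_J\in\mathcal T$.

We claim that $T_J$ is a positive multiple of $z^J$, plus a combination of
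monomials $z^{J'}$ with $J'>J$. This is clear for $J=\emptyset$. Otherwise,
Lemma~\ref{Lem:interpolation}(i) shows that every monomial of $T_J$ has at
least $\ell$ factors. Those with exactly $\ell$ factors make up
$$
\bigl[(L_{j_1}\cdots L_{j_{\ell-1}})\cdot L_{j_{\ell-1}}\bigr]_e .
$$
There is no cancellation in this product, and $z^J$ occurs in it because
$j_\ell\ge j_{\ell-1}$. If $z^{J'}$ occurs, then $j'_s\ge j_s$ for all
$s<\ell$. If all these inequalities are equalities, then $J'=J$, since the
weights agree. This proves the claim.

Thus the matrix of coefficients of $z^{J'}$ in $T_J$, where $J$ and $J'$ range
over the partitions in the theorem, is triangular with nonzero diagonal. Its
entries are pairings of the classes $\widehat K_{J'}$ with test classes. Hence
these classes are numerically independent. The statement about the Chow ring
follows by applying the cycle class map to the algebraic Witten class
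of~\cite{PV,ChiodoK}. \qed

\subsection{Proof of Corollary~\ref{Cor:main}}
(a) We have $c(J)\le|J|=rd-(r-2)(g-1)-b$. This is at most $g-1-d$ precisely
when $d\le D^{r+1}_g(b)$.

(b) Take $A=\{0\}$, so that $c(ri)=i$. Let $m=\deg P$. In degree $D+m$ there is
one class $K_J$ for each partition of the integer $m$. By~\eqref{Eq:unit}, it
is $W_{g,1}(b)$ times a polynomial of degree $m$ in the $\kappa_i$. These
classes are independent on $\M_{g,1}$, because $c(J)\le m\le g-1-D-m$. Their
number is the dimension of the space of polynomials of degree $m$.
Multiplication by $W_{g,1}(b)$ is therefore injective on that space.

(c) Take $J=\emptyset$. The degree is $g-1-(2g-2)/r\le g-2$. \qed

\subsection{Proof of Theorem~\ref{Thm:slope}}
Let $P(e)$ be the number of partitions of weight $e$, and put
$\sigma=(r-1)/r$, the density of $\Jcal$. If $r=2$, we consider only even
weights. By a theorem of Erd\H{o}s~\cite{Erdos} on partitions with parts in a
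set of positive density,
\begin{equation}\label{Eq:Erdos}
\log P(e)\sim\pi\sqrt{2\sigma e/3}.
\end{equation}

\begin{lem}\label{Lem:typical}
For every $\varepsilon>0$, the proportion of partitions of weight $e$ having
more than $\varepsilon e$ parts, or a part larger than $\varepsilon e$, tends
to zero as $e\to\infty$.
\end{lem}

\begin{proof}
We may assume $\varepsilon<1$. If there are more than $\varepsilon e$ parts,
then at least $\varepsilon e/2$ of them are at most $2/\varepsilon$. So in both
cases the partition contains a collection of equal parts of total weight at
least $\varepsilon^2e/4$. There are at most $e^2$ such collections. After
removing one, we are left with a partition of weight at most
$(1-\varepsilon^2/4)e$. Now apply~\eqref{Eq:Erdos}.
\end{proof}

In the setting of the theorem we have $P_{g,d}=P(e)$ and
$$
\frac eg\to r\delta-r+2>0,\qquad\frac{\bar d}g\to1-\delta>0 .
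$$
The limit of $(\sigma e-\bar d)/g$ is $r(\delta-\delta_r)$. Also
$c(j)\le\sigma j+1$ for every $j$.

(a) Let $\delta<\delta_r$. Every partition of weight $e$ satisfies
$c(J)+\ell(J)\le\sigma e+2\ell(J)$. By Lemma~\ref{Lem:typical}, this is at most
$\bar d$ for a proportion of the partitions tending to $1$.
Theorem~\ref{Thm:main} gives $R_{g,d}/P_{g,d}\to1$.

(b) Let $p$ be the ordinary partition function. The space of test classes has
dimension between $p(\bar d)$ and $(\bar d+1)\,p(\bar d)$. Hence
$$
\log R_{g,d}\le(1+o(1))\,\pi\sqrt{2\bar d/3}.
$$
For $\delta>\delta_r$, comparison with~\eqref{Eq:Erdos} gives
$R_{g,d}/P_{g,d}\to0$.

For the lower bound, let $\delta\ge\delta_r$ and $0<\varepsilon<1$. Choose
$e_0\equiv e\pmod r$ with $\sigma e_0\sim(1-\varepsilon)\bar d$. For large $g$,
the number $e-e_0$ lies in $\Jcal$ and exceeds a fixed positive multiple of
$g$. By Lemma~\ref{Lem:typical}, almost all partitions of weight $e_0$ have
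length $o(g)$ and largest part $o(g)$. Append the part $e-e_0$ to each of them.
It becomes the largest part, so the resulting partitions $J$ are distinct and
satisfy
$$
c(J)+\ell(J)\le\sigma e_0+o(g)\le\bar d .
$$
Theorem~\ref{Thm:main} and~\eqref{Eq:Erdos} give
$$
\log R_{g,d}\ge(1-o(1))\,\pi\sqrt{2(1-\varepsilon)\bar d/3}.
$$
Letting $\varepsilon\to0$ completes the proof. \qed

\end{document}
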